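\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title{Density matrices in $O(N)$ calculations with a spatial cut-off:
a variational hybrid method without ill conditioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the search for the electronic ground state when the density matrix
is cut off at a finite range $R$. The hybrid method of Bowler and Gillan
follows McWeeny purification by Li--Nunes--Vanderbilt (LNV) minimisation. Its
geometrical justification holds only without a cut-off, and its LNV stage
slows down as the gap $\Delta$ closes. We remove both limitations. For any
tight-binding Hamiltonian of finite range, ordered or not, we prove that the
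truncated LNV functional has exactly one local minimum once $R$ exceeds a
constant times $\Delta^{-1}\ln(1/\Delta)$. The errors in energy, electron
number and forces then fall exponentially with $R$, uniformly in the system
size. We construct a preconditioner for the truncated problem whose condition
number is bounded by an absolute constant. With it, the hybrid method
provably finds the minimum to precision $\varepsilon$ at the cost of
$O(\ln R+\ln(1/\varepsilon))$ density-matrix multiplications, in place of
the $\Delta^{-1/2}$ growth of existing minimisation methods. An explicit
system with no LNV minimum shows that the condition on $R$ is sharp up to
logarithms. The results are extended to metals and to non-orthogonal
orbitals.
\end{abstract}

\maketitle

\section{Introduction}

Linear-scaling electronic-structure methods exploit the decay of the density
matrix with distance, by discarding its elements beyond some range
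$R$~\cite{reviews,BBR}. Two ways of finding the retained elements have been
in use since the 1990s. Purification~\cite{McW,PM} iterates a polynomial map
that drives the eigenvalues to zero and one. The method of Li, Nunes and
Vanderbilt (LNV) and the related method of Daw~\cite{LNV} seek a stationary
point of the energy. Purification is fast, while the variational character
of LNV makes the forces exact derivatives of the energy.

Bowler and Gillan~\cite{BG} (hereafter BG) proposed to use the two in
succession. They proved that purification approaches the manifold of
idempotent matrices at right angles, and that the LNV gradient on this
manifold is tangent to it. Their hybrid remains the basis of linear-scaling
calculations in the code CONQUEST~\cite{MMB}. However, the two geometrical
facts are infinitesimal, and they concern matrices with no cut-off. They do
not show that the truncated functional has a minimum, or that truncated
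purification comes close enough to find it. BG also observed that the LNV
stage is ill conditioned when the gap is small, and their method leaves its
rate of convergence unchanged.

Later work has greatly improved purification, which now has rigorous error
control~\cite{RRS,HKT} and faster polynomials~\cite{fast}, but it is still
not variational. For minimisation, Rudberg and Rubensson~\cite{RR} found
that the cost grows as $\Delta^{-1/2}$ when the gap $\Delta$ closes, against
$\ln(1/\Delta)$ for purification. Lai and Lu~\cite{LL} obtained convergence
theorems for a different, convex functional, whose eigenvalue constraints
must be enforced at every iteration. Lu and Yang~\cite{LY} gave an effective
preconditioner for orbital minimisation with plane waves, where there is no
cut-off. We know of no existence theorem for the truncated LNV minimum that
is uniform in system size, and of no preconditioner that provably removes
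its dependence on the gap. A recent study~\cite{MMB} also notes the lack of
formal results on the convergence of forces and stresses with $R$.

Our aim is to supply these results. The main conclusion is that the
variational minimum can be found at the same order of cost as purification
alone. Two ideas are involved. The first is to represent the curvature of
the functional by a few auxiliary matrices, in a way that is unaffected by
the cut-off. The second is a simple estimate that turns bounds for the whole
system into bounds on single matrix elements.

Section~\ref{sec:methods} sets out the truncated methods. The new hybrid and
three statements about it are presented in Sec.~\ref{sec:hybrid}.
Section~\ref{sec:examples} treats two examples analytically, and discussion
and conclusions follow in Secs.~\ref{sec:disc} and~\ref{sec:conc}. The proofs
and the non-orthogonal case are in the Appendices.

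\section{The McWeeny and LNV methods with a cut-off}
\label{sec:methods}

Consider $N$ orthonormal basis functions, and let $r_{ij}$ be the distance
between the atoms carrying functions $i$ and $j$. Any distance obeying the
triangle inequality may be used, including the number of hops. We assume that
there are constants $\nu$ and $d\ge1$ such that, for every $r\ge1$, at most
$\nu r^d$ basis functions lie within distance $r$ of any given one. No
periodicity is assumed. A matrix $B$ has range $R$ if $B_{ij}=0$ whenever
$r_{ij}>R$. Such matrices form a space $\cM_R$, and $\Pi$ denotes truncation
to this space.

We work at fixed chemical potential, which is absorbed into the Hamiltonian
$H$. Units are chosen so that $H$ has range 1 and its eigenvalues satisfy
\begin{equation}
\Delta\le|h_n|\le1 ,
\label{eq:gap}
\end{equation}
where $0<\Delta\le\frac12$ is a known lower bound. The exact density matrix
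is the projector $P$ onto the states with $h_n<0$, and the exact grand
potential is $\Omega_0=\Tr HP$.

We write $\|B\|$ for the spectral norm and $|B|_\infty$ for the largest
modulus of an element. The scalar product is $(B,B')=\Tr B^\dagger B'$, with
norm $\|B\|_F$. For linear maps acting on matrices, norms and inequalities
refer to this scalar product unless stated otherwise.

Two kinds of operation enter the cost. A \emph{long product} multiplies two
matrices of range $O(R)$, and takes $O(NR^{2d})$ operations. A \emph{short
product} multiplies such a matrix by $H$, and takes $O(NR^d)$. We therefore
count $R^d$ short products as one long product. Constants in $O(\cdot)$
depend only on $\nu$ and $d$.

\subsection{McWeeny purification}

The McWeeny map takes a trial matrix $X$ to $\rho(X)=3X^2-2X^3$. It is
convenient to use the variable $Z=I-2X$, for which the ground state is
$Z_*=\sgn H$ and the map is $\phi(Z)=\frac12(3Z-Z^3)$. With the
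initialisation of Palser and Manolopoulos~\cite{PM}, truncated purification
is
\begin{equation}
Z^{(0)}=H,\qquad Z^{(k+1)}=\Pi\,\phi(Z^{(k)}) .
\label{eq:pur}
\end{equation}
Each step costs two long products. Truncation destroys the commutation of
$Z^{(k)}$ with $H$, so the iteration cannot be analysed one eigenvalue at a
time.

\subsection{LNV minimisation}

The LNV method seeks a local minimum, over Hermitian $X\in\cM_R$, of
\begin{equation}
\Omega(X)=\Tr H\rho(X)=\tfrac12\Tr H+\tfrac34\Phi(Z),\qquad
\Phi(Z)=\tfrac13\Tr HZ^3-\Tr HZ .
\end{equation}
Before truncation, the gradient and Hessian of $\Phi$ are
\begin{align}
G(Z)&=\tfrac13(HZ^2+ZHZ+Z^2H)-H, \label{eq:G}\\
\cL_ZB&=\tfrac13\bigl[(HZ+ZH)B+B(HZ+ZH)+HBZ+ZBH\bigr]. \label{eq:L}
\end{align}
For Hermitian $Z$, the map $\cL_Z$ is self-adjoint on the space of all
complex matrices. The Hessian of the truncated problem is its restriction
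$L_Z=\Pi\cL_Z$ to $\cM_R$.

Let $|n\rangle$ be the eigenvectors of $H$, and put
$WB=|H|B+B|H|$. The matrices $|n\rangle\langle n'|$ are eigenvectors of $W$,
with eigenvalues $w=|h_n|+|h_{n'}|$. They are also eigenvectors of
$\cL_{Z_*}$. The eigenvalue is $w/3$ if $h_n$ and $h_{n'}$ have opposite
signs, and $w$ otherwise. These two cases are the tangential and normal
directions of BG. Thus
\begin{equation}
\tfrac13W\le\cL_{Z_*}\le W,\qquad 2\Delta\le W\le2 .
\label{eq:LW}
\end{equation}
The spread of $W$ is the source of the ill conditioning.

\section{A well-conditioned hybrid method}
\label{sec:hybrid}

To cure the ill conditioning we must approximately invert $\Pi W\Pi$ on
$\cM_R$. Inverting $W$ and then truncating gives no such guarantee: for a
general positive operator and subspace, the two results can differ by a
factor of the order of the condition number. Instead, we express the
quadratic form $(B,WB)$, up to constant factors, as a minimum over auxiliary
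matrices. An expression of this kind stays valid when $B$ is confined to any
subspace.

Let $J=\lceil\log_2(1/\Delta)\rceil$, and introduce energies $t_a=2^a\Delta$
and auxiliary matrices $V_a$ for $a=0,\dots,J$. With
$AV=\frac12(H^2V+VH^2)$, define
\begin{equation}
Q(B,V)=\sum_{a=0}^J\Bigl[t_a\|B-2^{a/2}V_a\|_F^2+\Delta^{-1}(V_a,AV_a)\Bigr].
\label{eq:Q}
\end{equation}
Here $B\in\cM_R$, and the $V_a$ are unrestricted. The self-adjoint operator
$\cQ$ belonging to this form has components
\begin{align}
[\cQ(B,V)]_B&=\Pi\sum_at_a(B-2^{a/2}V_a),\nonumber\\
[\cQ(B,V)]_a&=2^{a/2}t_a(2^{a/2}V_a-B)+\Delta^{-1}AV_a ,
\label{eq:Qop}
\end{align}
so applying it needs only short products.

Put $m=\lceil8/\Delta\rceil$, and let $y(x)$ map $[\Delta/12,9/\Delta]$
affinely onto $[-1,1]$. Define a polynomial $\pi$ by
$1-x\pi(x)=T_m(y(x))/T_m(y(0))$, where $T_m$ is the Chebyshev polynomial.
Our preconditioner is
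\begin{equation}
KB=\tfrac19\,[\pi(\cQ)(B,0)]_B .
\label{eq:K}
\end{equation}
In words, we take $m$ steps of Chebyshev iteration on a sparse linear system,
and then discard the auxiliary matrices. Their range never exceeds $R+2m$.

The hybrid method begins with $k_0=\lceil4\ln R\rceil$ steps of
Eq.~(\ref{eq:pur}). It then sets $Z_0=Z^{(k_0)}$ and continues with
\begin{equation}
Z_{k+1}=Z_k-K_s\,\Pi G(Z_k),\qquad
K_s=\sum_{j=0}^{s-1}(1-KL_Y)^jK .
\label{eq:iter}
\end{equation}
The simplest choice is $s=1$, for which $K_s=K$. A larger $s$ improves the
preconditioner by inner iterations with the Hessian at $Y=H\,q(H^2)$. Here
$q(y)$ is the Chebyshev series of $y^{-1/2}$ on $[\Delta^2,1]$, truncated at
degree $\lfloor(R-1)/2\rfloor$. Since $Y$ is a polynomial in $H$ of degree
at most $R$, applying $L_Y$ takes $O(R)$ short products.

Our main results are the following three statements, which are proved in
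Appendix~\ref{app:proof}. The first holds for every $R\ge1$. The other two
hold for $R\ge2$ whenever
\begin{equation}
\Delta R\ge C\ln R ,
\label{eq:cond}
\end{equation}
where $C$ is a constant depending only on $\nu$ and $d$. Up to the value of
the constant, this is the condition $R\ge C\Delta^{-1}\ln(1/\Delta)$.

\begin{enumerate}
\item
The map $K$ is positive definite, and is applied with
$O(\Delta^{-1}\ln(1/\Delta))$ multiplications by $H$. For every Hermitian $Z$
with $\|Z-Z_*\|\le\Delta/6$, all eigenvalues of $KL_Z$ lie in
$[\frac1{324},1]$.

\item
The truncated LNV functional has exactly one local minimum $X_R$, and its
Hessian there is positive definite. Put $\rho_R=\rho(X_R)$,
$\Omega_R=\Omega(X_R)$ and $\Sigma_R=\sum_{r_{ij}>R}|P_{ij}|^2$. Then
$0\le\rho_R\le I$, and
\begin{gather}
\|X_R-P\|\le e^{-\Delta R/4},\qquad\|\rho_R-P\|\le e^{-\Delta R/4},
\label{eq:operr}\\
\tfrac34\Delta\,\Sigma_R\le\Omega_R-\Omega_0\le4\Sigma_R
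\le Ne^{-2\Delta R/3},\qquad
|\Tr\rho_R-\Tr P|\le22\,\Sigma_R/\Delta .
\label{eq:enerr}
\end{gather}

\item
For any integer $s$ with $1\le s\le\Delta R$, the iterates
$X_k=\frac12(I-Z_k)$ of the hybrid method satisfy
\begin{equation}
\|X_k-X_R\|\le\exp\Bigl(-\frac{\Delta R}4-\frac{sk}{500}\Bigr).
\label{eq:rate}
\end{equation}
Each step of Eq.~(\ref{eq:iter}) takes $O(1)$ long products and $O(sR)$
short products.
\end{enumerate}

Statement~(3) fixes the cost of reaching $\|X_k-X_R\|\le\varepsilon$. In any
dimension we may take $s=1$. The preconditioner then costs no more than a
bounded number of long products, so the whole calculation costs
\begin{equation}
O\bigl(\ln R+\ln(1/\varepsilon)\bigr)
\end{equation}
long products. For $d\ge2$ we can afford $s=\lfloor\Delta R\rfloor$, because
$sR\le R^d$. The cost then falls to
\begin{equation}
O\Bigl(\ln R+\frac{\ln(1/\varepsilon)}{\Delta R}\Bigr).
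\label{eq:cost2}
\end{equation}
In that case a bounded number of LNV gradients reduces the error to any fixed
power of $e^{-\Delta R}$. This gives a precise form to the expectation of BG
that the hybrid becomes more effective as the cut-off grows.

Statement~(2) shows that the energy error is determined, within a factor of
order $\Delta$, by the discarded weight $\Sigma_R$ of the exact density
matrix. If $\Sigma_R/N$ decays exponentially in a given material, the error
per atom decays with exactly the same exponent. The error in electron number
is also of second order in the discarded elements, which accounts for the
small deviations seen by BG at fixed chemical potential.

The forces follow as well. Because the Hessian is non-singular, $X_R$ depends
smoothly on $H$ as long as the set of retained elements is unchanged.
Stationarity then gives $\delta\Omega_R=\Tr\rho_R\,\delta H$, and so
\begin{equation}
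|\delta\Omega_R-\delta\Omega_0|\le e^{-\Delta R/4}\,\Tr|\delta H| .
\end{equation}
The last factor is independent of $N$ for the displacement of one atom, and
is $O(N)$ for a uniform strain. Forces and stresses therefore converge
exponentially with $R$, uniformly in system size.

\section{Examples}
\label{sec:examples}

We consider two situations in which Eq.~(\ref{eq:cond}) is violated. The
first shows that some such condition is necessary. The second shows how to
proceed when there is no gap.

\subsection{A ring with no LNV minimum}

Let $\ell\ge2$ be even, and take a ring of $16\ell$ sites with one orbital
each. The even sites form a ring of $8\ell$ sites, and so do the odd sites.
We give these two rings the same translation-invariant Hamiltonian, with no
coupling between them. Its eigenvalues are $u_j/2$, where
\begin{equation}
u_j=\cos2\theta_j+\gamma\Bigl(\frac52-\frac3{\sqrt2}\cos\theta_j\Bigr),\qquad
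\theta_j=\frac{\pi j}{4\ell},\qquad
\gamma=\frac1{16\ell(1+\ln\ell)},
\end{equation}
for $j=0,\dots,8\ell-1$. Hopping extends over four sites of the full ring,
which we take as the unit of length. We choose $R=(8\ell-1)/4$, so that only
the elements joining antipodal sites are discarded. \emph{The truncated LNV
functional of this system has no local minimum.}

To prove this, we first locate the levels. We have $u_\ell=u_{7\ell}=\gamma$
and $u_{3\ell}=u_{5\ell}=4\gamma$. Any other $j$ lies at a distance
$1\le v\le\ell$ from the nearest of these four indices, with at most eight
values of $j$ for each $v$. For such $j$, $|\cos2\theta_j|\ge v/\ell$, while
the second term in $u_j$ is at most $5\gamma\le1/(2\ell)$ in magnitude.
Hence $|u_j|\ge v/(2\ell)$, and the sign $\sigma_j$ of $u_j$ is that of
$\cos2\theta_j$. The negative levels are those with $\ell<j<3\ell$ or
$5\ell<j<7\ell$. It follows that
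\begin{equation}
\sum_j(-1)^j\sigma_j=4,\qquad
\sum_j\frac\gamma{|u_j|}\le2+\frac12+16\ell\gamma(1+\ln\ell)=\frac72 .
\label{eq:sums}
\end{equation}
We may take $\Delta=\gamma/2$, and then $\Delta R\ge1/(30\ln R)$.

Suppose that a local minimum exists. For any cubic polynomial, the points
with zero gradient and positive semidefinite Hessian form a convex
set~\cite{AZ}. We may therefore average the minimum over translations,
reflection, and the change of sign of the orbitals on odd sites. The result
is a point $Z$ of this set that consists of two identical real symmetric
circulant blocks. Call their eigenvalues $z_j$.

The cut-off requires the antipodal elements of $Z$ to vanish. Stationarity
requires $G(Z)$ to have only antipodal elements. These conditions read
\begin{equation}
\sum_j(-1)^jz_j=0,\qquad u_j(1-z_j^2)=(-1)^j\,t
\label{eq:ringeq}
\end{equation}
for some real $t$. Now let $\psi$ and $\psi'$ be the vectors $\cos\theta_jx$
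on the even and odd rings, with $x=0,\dots,8\ell-1$ labelling the sites of
each. The matrix $B=\psi\psi'^{\,T}+\psi'\psi^T$ joins only sites of opposite
parity, so it belongs to $\cM_R$. By Eq.~(\ref{eq:L}), $\cL_ZB=u_jz_jB$.
Hence $u_jz_j\ge0$, and
\begin{equation}
0=f(t),\qquad f(t)=\sum_j(-1)^j\sigma_j\sqrt{1-(-1)^jt/u_j}\, .
\end{equation}

Equation~(\ref{eq:ringeq}) with $j=\ell$ gives $t\le\gamma$. Every term of
$f$ is real and non-increasing between $t$ and $\gamma$. Since
$|\sqrt{1-x}-1|\le|x|$ for $x\le1$, Eq.~(\ref{eq:sums}) gives
$f(t)\ge f(\gamma)\ge4-\frac72>0$, a contradiction.

The argument applies equally to real and to complex variations, and distant
copies of the ring give arbitrarily large systems. Thus the right-hand side
of Eq.~(\ref{eq:cond}) cannot be lowered by more than a factor of order
$\ln^2R$.

\subsection{Metals}

Now drop the assumption of a gap, and scale $H$ so that $\|H\|\le\frac12$.
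We open a gap by the doubling familiar from the theory of pairing:
\begin{equation}
H^\tau=\begin{pmatrix}H&\tau I\\ \tau I&-H\end{pmatrix},\qquad
\tau=\frac{C\ln R}R .
\end{equation}
Here $C\ge8$ is a valid constant in Eq.~(\ref{eq:cond}) for the doubled
basis, and $R$ is large enough that $\tau\le\frac12$. The eigenvalues of
$H^\tau$ are $\pm E_n$, with $E_n=(h_n^2+\tau^2)^{1/2}$. All three
statements therefore apply to $H^\tau$, with $\Delta=\tau$.

Let $\Omega_R^\tau$ be the resulting minimum, and let $\rho_{11}$ and
$\rho_{22}$ be the diagonal blocks of its density matrix. Define
\begin{equation}
\bar\rho_R=\tfrac12(I+\rho_{11}-\rho_{22}),\qquad
F_R=\tfrac12(\Tr H+\Omega_R^\tau).
\end{equation}
Then $0\le\bar\rho_R\le I$, so $\Tr H\bar\rho_R$ is an upper bound on
$\Omega_0$. Moreover $\delta F_R=\Tr\bar\rho_R\,\delta H$, so $F_R$ plays the
part of a free energy whose forces are exact.

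Without a cut-off, the occupations would be $\frac12(1-h_n/E_n)$ and the free
energy would be $\frac12\sum_n(h_n-E_n)$. Both energies would then differ
from $\Omega_0$ by at most $\frac12\sum_n(E_n-|h_n|)$. Adding the truncation
errors of Eqs.~(\ref{eq:operr}) and (\ref{eq:enerr}), we obtain
\begin{equation}
\max\bigl\{\Tr H\bar\rho_R-\Omega_0,\ |F_R-\Omega_0|\bigr\}
\le\frac12\sum_n\frac{\tau^2}{\tau+|h_n|}+\frac N{R^2}.
\end{equation}
This is $O(N\ln R/R)$ for every Hamiltonian.

Suppose also that the density of states is bounded, in the sense that at most
$gNu$ eigenvalues lie in $[-u,u]$ for each $u\ge\tau$. Summing over dyadic
energy intervals then gives the bound $O((1+g)N\ln^3R/R^2)$. Smearing has
long been used in density-matrix minimisation~\cite{CH}. The point here is
that existence, convergence and accuracy are all guaranteed, even for a
disordered metal.

\section{Discussion}
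\label{sec:disc}

Until now, the variational property has carried a cost growing as
$\Delta^{-1/2}$, where purification needs only $\ln(1/\Delta)$~\cite{RR}.
Statement~(3) removes this difference. At the smallest cut-off allowed by
Eq.~(\ref{eq:cond}), $\ln R$ is itself of order $\ln(1/\Delta)$. Our count
includes the whole cost of preconditioning.

If only an approximation to $P$ is wanted, the Chebyshev expansion
$Y$~\cite{GC} is cheaper still, since it needs only $O(R)$ short products.
Like purification, it is not the minimum of the truncated functional. The
proof shows that it can replace the purified matrix as $Z_0$. The term
$\ln R$ in Eq.~(\ref{eq:cost2}) is then replaced by a constant.

Several ingredients have clear precedents. The use of polynomial
approximation to prove decay is standard~\cite{DMS,BBR}, as is the uniqueness
of a strict minimum of a cubic~\cite{LNV}. Equation~(\ref{eq:Q}) is a
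discrete form of the $K$-functional of interpolation theory~\cite{BL}, and is
related to the extension method for fractional operators~\cite{CS}.
Preconditioning in an enlarged space is also well known for elliptic
equations~\cite{Xu}. What we add is their adaptation to the truncated
Hessian, the size-independent analysis of both nonlinear stages, and the
example of non-existence.

The results carry over to non-orthogonal orbitals with a well-conditioned
overlap matrix, as shown in Appendix~\ref{app:NO}. The preconditioner needs
no inverse of the overlap. An approximate inverse is needed only to start the
purification, as BG anticipated.

The limits of the analysis should be stated. It assumes exact arithmetic, a
fixed Hamiltonian and a fixed chemical potential, and does not treat
self-consistency or an exact constraint on electron number. The constants
have not been optimised. In particular, we do not claim that
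Eq.~(\ref{eq:cond}) is met by the short cut-offs used in present practice,
although statement~(1) holds at any cut-off. We report no numerical tests, so
the gap at which preconditioning begins to save time remains to be
determined.

\section{Conclusions}
\label{sec:conc}

The truncated LNV functional has a unique local minimum, with exponentially
small errors, once the cut-off exceeds a multiple of
$\Delta^{-1}\ln(1/\Delta)$. For cut-offs shorter by only logarithmic factors,
it may have none. Truncated purification followed by a preconditioned LNV
iteration is guaranteed to find this minimum, at a rate that deteriorates
neither with system size nor as the gap closes. A variational energy and
consistent forces can thus be had at the same order of cost as purification.

\appendix

\section{Proof of the three statements}
\label{app:proof}

All the linear maps used to define the iteration commute with Hermitian
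conjugation. Every iterate is therefore Hermitian, and is real if $H$ is
real.

\subsection{The preconditioner}

Equation~(\ref{eq:L}) shows that $\|\cL_Z-\cL_{Z'}\|\le2\|Z-Z'\|$. Together
with Eq.~(\ref{eq:LW}), this gives
\begin{equation}
\tfrac16W\le\cL_Z\le\tfrac76W\qquad\text{if }\|Z-Z_*\|\le\Delta/6 .
\label{eq:ball}
\end{equation}

We first bound $\cQ$. Note that $\Delta^2\le A\le1$, $t_J<2$ and
$\sum_at_a<4$. Hence
\[
Q\le8\|B\|_F^2+\sum_a\frac{2t_a^2+1}\Delta\|V_a\|_F^2
\le\frac9\Delta\Bigl(\|B\|_F^2+\sum_a\|V_a\|_F^2\Bigr).
\]
For a lower bound, put $U_a=2^{a/2}V_a$. The term $a=0$ of $Q$ is at least
$\Delta(\|B-U_0\|_F^2+\|U_0\|_F^2)$, so $\|B\|_F^2\le2Q/\Delta$. Also
\[
\sum_a\|V_a\|_F^2\le2\sum_a2^{-a}\|B-U_a\|_F^2+4\|B\|_F^2\le10\,Q/\Delta .
\]
Thus $\Delta/12\le\cQ\le9/\Delta$. On this interval,
$|1-x\pi(x)|\le2\exp(-2m\Delta/\sqrt{108})\le\frac12$, so
\begin{equation}
\tfrac12\cQ^{-1}\le\pi(\cQ)\le\tfrac32\cQ^{-1}.
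\label{eq:cheb}
\end{equation}

Next we minimise $Q$ over $V$. The $V_a$ are unrestricted, so this can be
done element by element in the eigenbasis of $H$. On
$|n\rangle\langle n'|$, the eigenvalue of $A$ is
$\lambda^2=\frac12(h_n^2+h_{n'}^2)$, and we find
\[
\min_VQ(B,V)=\sum_{n,n'}g(\lambda)\,|\langle n|B|n'\rangle|^2,\qquad
g(\lambda)=\sum_a\frac{t_a\lambda^2}{t_a^2+\lambda^2}.
\]
Since $t_0\le\lambda\le t_J$, some $t_a$ lies within a factor $\sqrt2$ of
$\lambda$. Its term alone is at least $\sqrt2\lambda/3$. Bounding the terms
by $t_a$ when $t_a\le\lambda$, and by $\lambda^2/t_a$ otherwise, gives
$g\le4\lambda$. As $w/2\le\lambda\le w/\sqrt2$, we conclude that
\begin{equation}
\tfrac15(B,WB)\le\min_VQ(B,V)\le3(B,WB).
\label{eq:schur}
\end{equation}

The form $\min_VQ$ on $\cM_R$ is the Schur complement of $\cQ$, so its
inverse is the $B$ block of $\cQ^{-1}$. Equations~(\ref{eq:K}),
(\ref{eq:cheb}) and (\ref{eq:schur}) therefore give, on $\cM_R$,
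\begin{equation}
\tfrac65\,\Pi W\Pi\le K^{-1}\le54\,\Pi W\Pi .
\label{eq:Kinv}
\end{equation}
Comparison with Eq.~(\ref{eq:ball}) places the eigenvalues of $KL_Z$ in
$[\frac1{324},\frac{35}{36}]$. Applying $K$ takes at most $m$ applications of
$\cQ$, each with $4(J+1)$ multiplications by $H$. This proves statement~(1).

\subsection{Locality}

From now on we assume Eq.~(\ref{eq:cond}), and put $\eta=e^{-\Delta R/3}$.
The letter $p$ denotes an exponent that depends only on $\nu$ and $d$, and
may change from line to line. Since $R\ge2$ and $1/\Delta\le R$, constants
and fixed powers of $1/\Delta$ can be absorbed into $R^p$.
Equation~(\ref{eq:cond}) gives $R^p\le e^{p\Delta R/C}$. By choosing $C$
last, we can make $R$ and $\Delta R$ as large as we need, and make each $R^p$
smaller than any fixed positive power of $1/\eta$.

Say that a linear map $\cT$ on matrices has \emph{reach} $b\ge1$ if
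$(\cT B)_{ij}$ depends only on those $B_{i'j'}$ with $r_{ii'}\le b$ and
$r_{jj'}\le b$. Multiplication on either side by a matrix of range $b$ has
reach $b$. Truncation does not increase the reach, and reaches add under
composition. The two estimates we need are
\begin{equation}
|\cT B|_\infty\le\nu b^d\,\|\cT\|\,|B|_\infty,\qquad
\|B\|\le\nu R^d|B|_\infty\quad(B\in\cM_R).
\label{eq:local}
\end{equation}
For the first, fix $i,j$ and delete the elements of $B$ on which
$(\cT B)_{ij}$ does not depend. At most $(\nu b^d)^2$ elements remain, so
their Frobenius norm is at most $\nu b^d|B|_\infty$. The second follows by
bounding row and column sums. We also have $|B|_\infty\le\|B\|$.

We shall apply Eq.~(\ref{eq:local}) to a whole product of maps at once. The
volume factor is then paid only once, rather than at every iteration.

\subsection{The purification stage}

Write the $k$-fold iterate of $\phi$ as $\phi_k(x)=x\psi_k(x^2)$, and put
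$e_k(y)=1-y\psi_k(y)^2$. Then
\begin{equation}
e_0=1-y,\qquad e_{k+1}=\tfrac14e_k^2(3+e_k).
\label{eq:ek}
\end{equation}
On the complex disc $|1-y|\le1$ we therefore have $|e_k|\le1$, and
$|\psi_k|^2\le2/|y|$, for every $k$.

Consider the ellipse with foci $\Delta^2$ and $1$ and semi-major axis
$\frac12$. Inside it, $|1-y|\le1-\Delta^2/2$. Both $|\psi_k|$ and
$|y^{-1/2}|$ are thus at most $2/\Delta$ there. The sum of its semi-axes is
$\beta$ times half the distance between the foci, with $\beta\ge1+\Delta$.

By Bernstein's theorem~\cite{Tref}, a function analytic and bounded by $M$ in
such an ellipse differs from its Chebyshev series of degree $n$ by at most
$2M\beta^{-n}/(\beta-1)$ on the focal interval. With
$n=\lfloor(R-1)/2\rfloor$, this is at most
$8\Delta^{-2}e^{-0.4\Delta R}\le\eta$. Hence there are real polynomials $Y_k$
in $H$, of range $R$, with $Y_0=H$ and
\begin{equation}
\|Y_k-\phi_k(H)\|\le\eta\quad\text{for all }k,\qquad\|Y-Z_*\|\le\eta .
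\label{eq:Yk}
\end{equation}

Next we count the exact iterations. The map $\phi$ is odd, preserves $[0,1]$
and $[\frac12,1]$, and satisfies $\phi(x)\ge\frac{11}8x$ on $[0,\frac12]$.
After $\lceil\ln(1/\Delta)/\ln\frac{11}8\rceil$ steps, $e_k\le\frac34$ on
$[\Delta^2,1]$. Since $e_{k+1}\le e_k^2$, a further
$\lceil\log_2(4\Delta R)\rceil$ steps give $e_k\le e^{-\Delta R}$. The total
is at most $3.15\ln R+4\le k_0$, so $\|\phi_{k_0}(H)-Z_*\|\le\eta$.

Now put $B_k=Z^{(k)}-Y_k$, so that $B_0=0$. Equation~(\ref{eq:pur}) gives the
exact recursion $B_{k+1}=\cJ_kB_k+N_k$, where
\[
\cJ_kB=\tfrac12\Pi\bigl[3B-(Z^{(k)})^2B-Z^{(k)}BY_k-BY_k^2\bigr],\qquad
N_k=\Pi[\phi(Y_k)-Y_{k+1}].
\]
Since $|\phi'|\le\frac92$ on $[-2,2]$, Eq.~(\ref{eq:Yk}) gives
$|N_k|_\infty\le6\eta$.

Suppose that $\|Z^{(j)}\|\le2$ for all $j\le k$, where $k<k_0$. Each of the
corresponding $\cJ_j$ has norm at most 8 and reach $2R$. Expanding the
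recursion and applying Eq.~(\ref{eq:local}) to each product of the $\cJ_j$,
we get
\[
\|B_{k+1}\|\le\nu R^d\cdot k_0\cdot\nu(2k_0R)^d\,8^{k_0}\cdot6\eta
\le R^p\eta .
\]
This implies $\|Z^{(k+1)}\|\le2$, and completes the induction. Therefore
\begin{equation}
\|Z_0-Z_*\|\le R^p\eta .
\label{eq:start}
\end{equation}

\subsection{The LNV stage}

The only properties of $Z_0$ needed below are that it is Hermitian, lies in
$\cM_R$ and satisfies Eq.~(\ref{eq:start}). The matrix $Y$ has these
properties too.

Introduce the norm $\|B\|_K=(B,K^{-1}B)^{1/2}$. By Eq.~(\ref{eq:Kinv}), it is
equivalent to $\|B\|_F$ within a factor $R^p$. The map $1-KL_Y$ is
self-adjoint for this norm, and by statement~(1) its spectrum lies in
$[0,1-\frac1{324}]$. Since $K_sL_Y=1-(1-KL_Y)^s$, the map $K_s$ is invertible
and has norm at most $R^p$. Its reach is at most $s(2m+R+1)\le R^p$.

Because $G$ is quadratic,
\begin{equation}
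G(Z)-G(Z')=\cL_{(Z+Z')/2}\,(Z-Z').
\label{eq:secant}
\end{equation}
Let $D_k=Z_{k+1}-Z_k$. Since $G(Z_*)=0$, Eqs.~(\ref{eq:start}) and
(\ref{eq:secant}) give $\|G(Z_0)\|\le R^p\eta$. Equation~(\ref{eq:local})
then gives $|D_0|_\infty\le R^p\eta$. For $k\ge1$, Eq.~(\ref{eq:secant})
gives the exact relation $D_k=\cT_kD_{k-1}$, with
\[
\cT_k=(1-KL_Y)^s+K_s\bigl(L_Y-L_{(Z_k+Z_{k-1})/2}\bigr).
\]

Suppose that $\|Z_j-Z_*\|\le\eta^{1/2}$ for all $j\le k$, as is true for
$k=0$. In the norm $\|\cdot\|_K$, each of $\cT_1,\dots,\cT_k$ is then bounded
by
\[
e^{-s/324}+R^p\eta^{1/2}\le e^{-s/324}+e^{-\Delta R/12}\le e^{-s/400}.
\]
The last step uses $1\le s\le\Delta R$ and the fact that $\Delta R$ is large.
The product $\cT_k\cdots\cT_1$ thus has norm at most $R^pe^{-sk/400}$ and
reach at most $kR^p$. By Eq.~(\ref{eq:local}),
\begin{equation}
\|D_k\|\le R^p(k+1)^de^{-sk/400}\,\eta ,
\label{eq:Dk}
\end{equation}
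with $p$ independent of $k$. Summing these bounds gives
$\|Z_{k+1}-Z_*\|\le R^p\eta\le\eta^{1/2}$, which completes the induction.

By Eq.~(\ref{eq:Dk}), the $Z_k$ converge to a limit $Z_R\in\cM_R$, and
\begin{equation}
\|Z_k-Z_R\|\le R^pe^{-sk/500}\eta,\qquad\|Z_R-Z_*\|\le R^p\eta\le\Delta/6 .
\label{eq:limit}
\end{equation}
Since $K_s$ is invertible, $\Pi G(Z_R)=0$. By Eq.~(\ref{eq:ball}), the
Hessian at $Z_R$ is positive definite, so $Z_R$ is a strict local minimum.
There is no other local minimum, because a polynomial of degree at most three
on a line cannot have two local minima unless it is constant.

Equation~(\ref{eq:limit}) gives Eqs.~(\ref{eq:operr}) and (\ref{eq:rate}),
since $R^p\eta\le e^{-\Delta R/4}$. It also gives $\|Z_R\|\le2$, and hence
$0\le\rho_R\le I$. Finally, $\Delta^{-1}\ln(1/\Delta)=O(R)$ by
Eq.~(\ref{eq:cond}). Applying $K_s$ therefore takes $O(sR)$ short products,
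which proves statement~(3).

\subsection{Energy and electron number}

For Hermitian $D=Z-Z_*=-2(X-P)$, we have exactly
\[
\Phi(Z)-\Phi(Z_*)=\tfrac12(D,\cL_{Z_*}D)+\tfrac13\Tr HD^3,
\]
and $|\Tr HD^3|\le\|D\|\,\|D\|_F^2$. On the ball $\|D\|\le\Delta/6$,
Eq.~(\ref{eq:LW}) therefore gives
\begin{equation}
\tfrac34\Delta\|X-P\|_F^2\le\Omega(X)-\Omega_0\le4\|X-P\|_F^2 .
\label{eq:quad}
\end{equation}
Every $X\in\cM_R$ has $\|X-P\|_F^2\ge\Sigma_R$, with equality for $X=\Pi P$.
This proves the lower bound on the energy in Eq.~(\ref{eq:enerr}). Taking
$X=\frac12(I-Y)$ gives $\Sigma_R\le N\eta^2/4$.

Next, $\Pi Z_*-Z_*=\Pi(Z_*-Y)+(Y-Z_*)$ has norm at most $(\nu R^d+1)\eta$, so
$\Pi Z_*$ lies in the ball. The functional is convex there by
Eq.~(\ref{eq:ball}), and $Z_R$ is stationary in $\cM_R$. Hence
$\Omega_R\le\Omega(\Pi P)\le\Omega_0+4\Sigma_R$.

Lastly, $Z_*^2=I$ implies $\Tr\rho(X)-\Tr P=\frac14\Tr(3Z_*D^2+D^3)$. At
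$X_R$, this is at most $\|D\|_F^2=4\|X_R-P\|_F^2$ in magnitude. By
Eq.~(\ref{eq:quad}) and the upper bound on the energy, it is at most
$64\Sigma_R/(3\Delta)$. This completes the proof of statement~(2).

\section{The non-orthonormal case}
\label{app:NO}

Let the overlap matrix $S$ have range 1, with $\sigma I\le S\le I$ for some
$\sigma>0$. Let $H$, again of range 1, include the term $-\mu S$. We assume
that the eigenvalues of $\hat H=S^{-1/2}HS^{-1/2}$ satisfy
Eq.~(\ref{eq:gap}). For every other matrix, write $\hat B=S^{1/2}BS^{1/2}$.
The exact density matrix $P$ is the one for which $\hat P$ projects onto the
negative eigenvalues of $\hat H$.

We show that the three statements hold for $s=1$, with their numerical
constants replaced by positive constants that may depend on $\sigma$. The
inequality $0\le\rho_R\le I$ and the electron number now refer to
$\hat\rho_R$.

The functional of Nunes and Vanderbilt~\cite{NV} is $\Omega(X)=\Tr H\rho(X)$,
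with $\rho(X)=3XSX-2XSXSX$. It equals the orthonormal functional evaluated at
$\hat H$ and $\hat X$. Its gradient,
\[
3(SXH+HXS)-2(SXSXH+SXHXS+HXSXS),
\]
is again quadratic in $X$. For $X\in\cM_R$, its Hessian has reach $R+2$ and
quadratic form $3(\hat B,\cL_{\hat Z}\hat B)$. Here $\hat Z=I-2\hat X$, and
$\cL$ is built from $\hat H$.

\emph{Preconditioner.} We form $Q$ from $H$ itself, exactly as in
Eq.~(\ref{eq:Q}). The singular values of $H$ lie in $[\sigma\Delta,1]$, so
the earlier argument gives $\sigma^2\Delta/12\le\cQ\le9/\Delta$. Using this
interval and $m=\lceil8/(\sigma\Delta)\rceil$, we recover
Eq.~(\ref{eq:cheb}).

Let $\hat Q$ be the form built from $\hat H$. We have
$(V,AV)=\frac12(\|HV\|_F^2+\|VH\|_F^2)$, and
$\hat H\hat V=S^{-1/2}HVS^{1/2}$, with a similar identity for
$\hat V\hat H$. It follows that
\[
\sigma^2Q(B,V)\le\hat Q(\hat B,\hat V)\le\sigma^{-1}Q(B,V).
\]
Minimise over $V$, and apply Eqs.~(\ref{eq:ball}) and (\ref{eq:schur}) to
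$\hat H$. This shows that $\min_VQ$ is within constant factors of the Hessian
whenever $\|X-P\|\le\Delta/12$. After rescaling $K$ by a constant depending
on $\sigma$, the preconditioned Hessian has its spectrum in $[c,1]$, with
$c=c(\sigma)>0$.

\emph{Localisation.} Without truncation, the purification
$X\mapsto\rho(X)$ started from $\frac12(S^{-1}-S^{-1}HS^{-1})$~\cite{PM} has
iterates
\begin{equation}
\frac1{2\pi i}\oint_\Gamma\frac{1-\phi_k(z)}2\,(zS-H)^{-1}\,dz .
\label{eq:contour}
\end{equation}
Take for $\Gamma$ the curve $|1-z^2|=1-\Delta^2/2$. It consists of two loops,
enclosing the positive and negative eigenvalues, with total length
$O(1/\Delta)$. Replacing $\phi_k$ by $\pm1$ on the two loops gives $P$. By
Eq.~(\ref{eq:ek}), $|\phi_k|\le\sqrt2$ on $\Gamma$.

For $z\in\Gamma$ and an eigenvalue $h$ of $\hat H$, we have
$|z^2-h^2|\ge h^2/2$. Considering the cases $|z|\le2|h|$ and $|z|>2|h|$
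separately gives $|z-h|\ge\Delta/6$. Thus $T=zS-H$ has range 1, and singular
values in $[\sigma\Delta/6,3]$.

Write $T^{-1}=(T^\dagger T)^{-1}T^\dagger$, and replace
$(T^\dagger T)^{-1}$ by a Chebyshev approximation of degree
$\lfloor(R-1)/2\rfloor$~\cite{DMS}. This gives a matrix of range $R$, with
error at most $R^pe^{-c'\Delta R}$ for some $c'=c'(\sigma)>0$. Integrate over
$\Gamma$ and take Hermitian parts. We find that $P$ and all the iterates
(\ref{eq:contour}) lie within $\eta=e^{-c'\Delta R/2}$ of Hermitian matrices
in $\cM_R$. This replaces Eq.~(\ref{eq:Yk}).

\emph{Convergence.} We start the truncated purification from a Hermitian
matrix in $\cM_R$ within $\eta$ of the exact starting point, and use this
matrix as $Y_0$. Replacing $S^{-1}$ by its Chebyshev approximation of degree
$\lfloor(R-1)/2\rfloor$ gives such a matrix, after reducing $c'$ if
necessary.

All the matrices involved have norm at most $2/\sigma$. Expanding the
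difference $\rho(X)-\rho(X')$ one factor at a time gives maps $\cJ_k$ of
reach $O(R)$ and bounded norm, and residuals with
$|N_k|_\infty=O(\eta)$. A product of at most $k_0$ such maps has norm at most
$R^p$, so the induction leading to Eq.~(\ref{eq:start}) applies with $X$ in
place of $Z$.

In the LNV stage, Eq.~(\ref{eq:secant}) still holds for the new gradient.
Each $\cT_k$ has reach at most $R^p$, and is bounded by $1-c$ in the norm
$\|\cdot\|_K$. The induction leading to Eq.~(\ref{eq:limit}) is therefore
unchanged. The bounds on energy and electron number follow by applying
Eq.~(\ref{eq:quad}) to $\hat X$, since
$\sigma\|B\|_F\le\|\hat B\|_F\le\|B\|_F$.

Finally, $\delta\Omega_R$ is the explicit variation of $\Omega$ with $H$ and
$S$ at fixed $X_R$, and is a polynomial in $X_R$. It therefore differs from
the exact variation by at most a constant times
$\|X_R-P\|\,(\Tr|\delta H|+\Tr|\delta S|)$.

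\begin{thebibliography}{99}

\bibitem{reviews}
S. Goedecker, Rev. Mod. Phys. \textbf{71}, 1085 (1999);
D. R. Bowler and T. Miyazaki, Rep. Prog. Phys. \textbf{75}, 036503 (2012).

\bibitem{BBR}
M. Benzi, P. Boito and N. Razouk, SIAM Rev. \textbf{55}, 3 (2013).

\bibitem{McW}
R. McWeeny, Rev. Mod. Phys. \textbf{32}, 335 (1960).

\bibitem{PM}
A. H. R. Palser and D. E. Manolopoulos, Phys. Rev. B \textbf{58}, 12704
(1998).

\bibitem{LNV}
X.-P. Li, R. W. Nunes and D. Vanderbilt, Phys. Rev. B \textbf{47}, 10891
(1993); M. S. Daw, \emph{ibid.} \textbf{47}, 10895 (1993).

\bibitem{BG}
D. R. Bowler and M. J. Gillan, Comput. Phys. Commun. \textbf{120}, 95 (1999);
arXiv:cond-mat/9810042.

\bibitem{MMB}
S. Y. Mujahed, T. Miyazaki and D. R. Bowler, \emph{Stress calculation in
linear scaling DFT: convergence and dynamics}, arXiv:2607.07472.

\bibitem{RRS}
E. H. Rubensson, E. Rudberg and P. Sa{\l}ek, J. Chem. Phys. \textbf{128},
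074106 (2008).

\bibitem{HKT}
For a general theory of truncated matrix iterations, see W. Hackbusch,
B. N. Khoromskij and E. E. Tyrtyshnikov, Numer. Math. \textbf{109}, 365
(2008).

\bibitem{fast}
A. M. N. Niklasson, Phys. Rev. B \textbf{66}, 155115 (2002);
E. H. Rubensson, J. Chem. Theory Comput. \textbf{7}, 1233 (2011);
E. H. Rubensson, E. Jarlebring and G. Lorentzon, arXiv:2606.24701.

\bibitem{RR}
E. Rudberg and E. H. Rubensson, J. Phys.: Condens. Matter \textbf{23}, 075502
(2011).

\bibitem{LL}
R. Lai and J. Lu, \emph{Localized density matrix minimization and linear
scaling algorithms}, arXiv:1506.01610.

\bibitem{LY}
J. Lu and H. Yang, \emph{Preconditioning orbital minimization method for
planewave discretization}, arXiv:1603.09724.

\bibitem{AZ}
A. A. Ahmadi and J. Zhang, \emph{Complexity aspects of local minima and
related notions}, arXiv:2008.06148.

\bibitem{CH}
J. L. Corkill and K.-M. Ho, Phys. Rev. B \textbf{54}, 5340 (1996).

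\bibitem{GC}
S. Goedecker and L. Colombo, Phys. Rev. Lett. \textbf{73}, 122 (1994).

\bibitem{DMS}
S. Demko, W. F. Moss and P. W. Smith, Math. Comp. \textbf{43}, 491 (1984).

\bibitem{BL}
J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces} (Springer, Berlin,
1976).

\bibitem{CS}
L. Caffarelli and L. Silvestre, Commun. Partial Differ. Equ. \textbf{32},
1245 (2007).

\bibitem{Xu}
J. Xu, Computing \textbf{56}, 215 (1996).

\bibitem{Tref}
L. N. Trefethen, \emph{Approximation Theory and Approximation Practice}
(SIAM, Philadelphia, 2013), Theorem 8.2.

\bibitem{NV}
R. W. Nunes and D. Vanderbilt, Phys. Rev. B \textbf{50}, 17611 (1994).

\end{thebibliography}

\end{document}
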